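\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\ov{\overline}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\wt{\widetilde}
\def\J{\mathcal J}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }

\begin{document}
\title{\bf Partial Regularity of Optimal Dynamic Blocking Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fire spreads in the plane with unit speed and is confined by barriers built at speed $\sigma$. The cost is the burned area plus $c_0$ times the length of the barriers. Bressan and Chiri proved that optimal barriers are nowhere dense. We show that, if $c_0>0$, every optimal barrier agrees up to zero length with a compact set, which is locally a Lipschitz graph outside a compact set of zero length. If $c_0=0$, a similar result holds up to the time when the enclosure is completed. If $c_0>0$, the initial set is smooth and $\sigma$ is large, every optimal barrier consists of finitely many disjoint Lipschitz Jordan curves.
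\end{abstract}

\section{Introduction}

Dynamic blocking problems were proposed in \cite{B} as a model for the containment of a wildfire. While the fire advances, a crew builds walls at a given rate, and each piece of wall must be standing when the flames arrive. We work in the setting of \cite{BC}. The fire has unit speed in every direction and starts from a set $R_0$ such that
\begin{itemize}
\item[{\bf (A1)}] {\it $R_0\subset\R^2$ is a nonempty, bounded, connected open set with Lipschitz boundary.}
\end{itemize}
We write $m_1,m_2$ for length and area (Hausdorff measures), $B(x,r)$ for an open disc, and $d(x,A)$ for the distance from a set. Paths are always rectifiable. Given $\Gamma\subset\R^2$, let $u^\Gamma(x)$ be the infimum of the lengths of the paths from $R_0$ to $x$ which do not meet $\Gamma$. The burned region and the minimum time function are
\[
R^\Gamma_\infty\doteq\{u^\Gamma<\infty\},\qquad\qquad T^\Gamma(x)\doteq\lim_{r\to0}\ \inf_{B(x,r)}u^\Gamma .
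\]
Note that $T^\Gamma$ is lower semicontinuous.

\begin{definition}
A {\bf barrier} is a set $\Gamma$ of finite length which is a countable disjoint union of compact, connected, rectifiable sets. It is {\bf admissible} for the construction speed $\sigma>1$ if
\begin{equation}\label{adm}
\vp^\Gamma(t)\doteq m_1\bigl(\Gamma\cap\{T^\Gamma\le t\}\bigr)\le\sigma t\qquad\hbox{for all }t\ge0 .
\end{equation}
\end{definition}

This agrees with the definition in \cite{BC}, because $\{T^\Gamma\le t\}$ is the intersection, over $s>t$, of the closures of the sets burned by time $s$.

\medskip
\noindent{\bf (OP) Optimization Problem.} Given $c_0\ge0$, minimize
$\J(\Gamma)\doteq m_2(R_\infty^\Gamma)+c_0\,m_1(\Gamma)$
over all admissible barriers.
\medskip

By an optimal barrier we mean a minimizer with finite cost. The fire can be blocked if $\sigma>2$ \cite{B}. It cannot be blocked if $\sigma\le1.626$, by a result in \cite{BT} which improves on \cite{S}. See \cite{BZ} for spiral barriers and \cite{Brev} for a survey. Existence of minimizers goes back to \cite{BDL,DLR}. The necessary conditions in \cite{B,BW3,W} apply to barriers made of finitely many Lipschitz arcs, and the solution for a disc in \cite{BW4} is optimal among simple closed curves. The main regularity question is whether a minimizer always consists of finitely many Lipschitz arcs. To our knowledge, the only general result is the theorem of Bressan and Chiri \cite{BC} that optimal barriers are nowhere dense. It still allows the closure of $\Gamma$ to have positive area, and it provides no point near which $\Gamma$ is a curve.

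One can add countably many points to a barrier at no cost, and for $c_0=0$ also walls which the fire never touches. Any regularity statement must therefore refer to the essential part of $\Gamma$. We define it by
\[
\mu(A)\doteq m_1\bigl(A\cap\Gamma\cap\ov{R^\Gamma_\infty}\bigr),\qquad\qquad K\doteq\operatorname{supp}\mu .
\]
Our main result needs no assumption on $\sigma$, and only (A1) on $R_0$.

\begin{theorem}\label{t:1}
Let $c_0>0$ and let $\Gamma$ be an optimal barrier.
\begin{itemize}
\item[(i)] $K$ is compact, and $m_1(K\setminus\Gamma)=m_1(\Gamma\setminus K)=0$.
\item[(ii)] There is $r_0>0$ such that, for $x\in K$ and $0<r\le\min\{r_0,d(x,R_0)\}$,
\begin{equation}\label{dens}
\mu(B(x,r))\ge\ve_0\,r,\qquad\qquad\ve_0\doteq\frac1{2000\,\sigma}.
\end{equation}
\item[(iii)] There is a compact set $S\subset K$ with $m_1(S)=0$ such that, in a neighborhood of each point of $K\setminus S$, the set $K$ is the graph of a Lipschitz function in suitable orthogonal coordinates. The two sides of this graph are reached by the fire at different times (one of which may be infinite).
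\end{itemize}
\end{theorem}

If $c_0=0$, saving length is useful only while some part of the enclosure remains to be built. Let $\tau^*$ be the time when the enclosure is completed, that is, the supremum of $T^\Gamma$ on the support of the distributional gradient of the characteristic function of $R_\infty^\Gamma$. Put $K_\tau\doteq K\cap\{T^\Gamma\le\tau\}$.

\begin{theorem}\label{t:2}
Let $c_0=0$ and let $\Gamma$ be an optimal barrier. Then the closed set $K$ has zero area. For each $0<\tau<\tau^*$ one has $m_1(K_\tau\setminus(\Gamma\cup\partial R_0))=0$, and (\ref{dens}) holds for $x\in K_\tau$, with $r_0$ depending on $\tau$. Moreover, $K_\tau$ is a Lipschitz graph near $\mu$-a.e.\ point where $T^\Gamma<\tau$.
\end{theorem}

In particular, $K$ is nowhere dense for every $c_0\ge 0$. For smooth data and a fast crew we can answer the regularity question completely.

\begin{theorem}\label{t:3}
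Let $c_0>0$ and let $\partial R_0$ be of class $C^2$. There is $\sigma_0=\sigma_0(R_0,c_0)$ such that, for $\sigma\ge\sigma_0$, every optimal barrier is, up to a set of zero length, a finite union of disjoint Lipschitz Jordan curves. Each of them is touched by the fire on one side only, so there are no purely delaying walls.
\end{theorem}

We do not prove finiteness of the number of arcs in general: Theorem~\ref{t:1} allows infinitely many arcs to accumulate on $S$.

The difficulty is that (\ref{adm}) is not a local constraint. If a wall is shortened, the fire may reach other walls sooner, and the length saved must be available \emph{before} this happens. Three constructions deal with this.

First, a sparse barrier can be removed from a well chosen disc. The underlying estimate, that sparse walls cause little delay, comes from \cite[Section~5]{BC}. We give a short proof and apply it separately to the portion built by each time. This replaces the flow boxes of \cite{BC} and works at every point. Deducing closedness from such a density bound is the method of De Giorgi, Carriero and Leaci \cite{DCL} for the Mumford--Shah functional.

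Second, if the fire meets a nearly flat wall transversally, we move the two halves of the wall slightly away from the fire, without stretching them, and replace the largest irregularity by a segment. Irregularities are selected by a maximal function, as in the usual Lipschitz approximation arguments \cite{AFP,M}.

Third, if the fire runs along the wall, such a displacement gains no time. We then borrow time from another wall which is being built at the same moment. If no such wall exists, the constraint (\ref{adm}) leaves no room for irregularities.

Section~\ref{s:2} describes the comparison strategies, and Section~\ref{s:3} proves the density bound and closedness. Section~\ref{s:4} studies the minimum time function near a typical point of the barrier. Section~\ref{s:5} treats transversal walls. Theorems~\ref{t:1} and \ref{t:2} are proved in Section~\ref{s:6}, and Theorem~\ref{t:3} in Section~\ref{s:7}.

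\section{Comparison strategies}\label{s:2}

Let $\Gamma$ be an optimal barrier. We abbreviate $u^\Gamma,T^\Gamma,\vp^\Gamma,R_\infty^\Gamma$ to $u,T,\vp,R$. For a competitor $\wt\Gamma$ we write $\wt u,\wt T,\wt\vp,\wt R$. Set $\Omega\doteq\R^2\setminus\ov{R_0}$. Since $\vp(0)=0$, the measure $\mu$ is concentrated on $\Omega$. The letter $C$ denotes absolute constants.

A continuum is a compact connected set. We use the following classical facts \cite{AFP,F,N}.
\begin{itemize}
\item A continuum of finite length is arcwise connected and is a Lipschitz image of an interval. Length is lower semicontinuous under Hausdorff convergence of continua.
\item If $f:\R^2\to\R$ is Lipschitz, then $\int\#(A\cap f^{-1}(s))\,ds\le {\rm Lip}(f)\,m_1(A)$ for Borel sets $A$.
\item If $\mu(A)=0$, then $\mu(B(x,r))=o(r)$ at $m_1$-a.e.\ $x\in A$. We call these points of zero density.
\item If a compact subset of a closed disc or rectangle separates two points, so does one of its components.
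\end{itemize}
We shall often use the following observation.
\begin{itemize}
\item[{\bf (P)}] {\it Let a path of length $\ell$ start at $x\in R$ and meet $\Gamma$ in a finite set. If this set is not empty, its first point $y$ satisfies $T(y)\le u(x)+\ell$. In particular $y\in\ov R$.}
\end{itemize}

By a {\bf wall} we mean a set of finite length which is a countable union of continua, not necessarily disjoint. The intersection of a wall with an open set is a wall, as one sees by parameterizing the continua. Admissibility and cost are defined as for barriers.

\begin{lemma}\label{l:wall}
Every wall $A$ is contained in a barrier $\widehat A$ with $m_1(\widehat A\setminus A)=0$, which contains every nondegenerate continuum $E$ such that $m_1(E\setminus A)=0$. Consequently $\J(A)\ge\J(\Gamma)$ for every admissible wall $A$.
\end{lemma}

\begin{proof}
Write $A=\bigcup A_i$. The continua $E\supset A_i$ with $m_1(E\setminus A)=0$ form a family closed under finite unions. Take an increasing sequence in it whose lengths tend to the supremum, and let $E_i$ be the closure of its union. By lower semicontinuity, $E_i$ belongs to the family. It is the largest member, since a strictly larger continuum has strictly larger length. Hence any two sets $E_i$ are equal or disjoint, and $\widehat A=\bigcup E_i$ is as required. If $A$ is admissible, so is $\widehat A$, and $\J(\widehat A)\le\J(A)$.
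\end{proof}

\begin{lemma}\label{l:el}
(i) Every neighborhood of a point of $\ov R$ meets $R$ in a set of positive area.

(ii) Let $D\subset\Omega\setminus K$ be an open disc. Either $T\equiv\infty$ on $D$, or else $\Gamma\cap D$ is countable, $T$ is finite and 1-Lipschitz on $D$, and $u=T$ on $D\setminus\Gamma$.

(iii) If $c_0>0$, then $m_1(\Gamma\setminus\ov R)=0$.
\end{lemma}

\begin{proof}
(i) The neighborhood contains a nonconstant path lying in $R$. This is met by a family of parallel lines of positive measure. Almost all of them meet $\Gamma$ in a finite set, and so contain a segment of $R$ around the crossing point. Apply Fubini's theorem.

(ii) Suppose $D$ meets $R$. In each direction, a.e.\ chord of $D$ misses $\Gamma\cap\ov R$ and meets $\Gamma$ in a finite set. By (P), such a chord lies in $R$ as soon as it meets $R$. As in (i), one of them does, hence so do all those crossing it. Thus $D\subset\ov R$ and $m_1(\Gamma\cap D)=0$. It follows that $\Gamma\cap D$ is countable, and any two points of $D\setminus\Gamma$ are joined by almost straight paths avoiding $\Gamma$.

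(iii) Removing from $\Gamma$ a closed disc disjoint from $\ov R$ does not change $u$.
\end{proof}

To treat both cases together, we call $\tau$ a {\bf horizon} if $c_0>0$ and $\tau=\infty$, or if $c_0=0$ and $0<\tau<\tau^*$. We put $K_\infty=K$. The next lemma says that time saved before a horizon has a positive value (compare \cite{BW3}).

\begin{lemma}\label{l:gain}
For each horizon $\tau$ there is $\kappa>0$ such that no admissible wall $\wt\Gamma$ satisfies the following for some $0<\delta<\kappa$.
\begin{itemize}
\item[(a)] $m_1(\wt\Gamma)\le m_1(\Gamma)-\delta$ and $m_2(\wt R\setminus R)\le\kappa\delta$.
\item[(b)] In case $c_0=0$: $\wt\vp(t)\le\sigma t-\delta$ for $t\ge\tau$, and $T\le\wt T+\kappa$ outside the $\kappa$-neighborhood of $\{T\le\tau\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c_0>0$, take $\kappa=c_0/2$. Let $c_0=0$. Since $\tau<\tau^*$, there are a closed disc $B_*\subset\{T>\tau\}$ and a smooth 1-Lipschitz vector field $X$, supported in its interior, with $\int_R\operatorname{div}X=-a<0$. For $\kappa$ small, (b) gives $\wt T>\tau$ on $B_*$. Put $L=m_1(\Gamma)$, $\eta=\delta/(5L)$, $\Phi(x)=x+\eta X(x)$, and $A=\Phi(\wt\Gamma)$.

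For $t<\tau$ the fire has not reached $B_*$, so $\vp^A(t)=\wt\vp(t)$. For $\tau\le t\le2L/\sigma$,
\[
\vp^A(t)\le\wt\vp\Bigl(\frac t{1-\eta}\Bigr)+\eta L\le\sigma t+4\eta L-\delta+\eta L=\sigma t .
\]
For larger $t$ we use $m_1(A)\le2L$. Thus $A$ is admissible. Its burned region $\Phi(\wt R)$ has area at most $m_2(R)-a\eta+O(\eta^2)+4\kappa\delta$. For $\kappa$ small this is less than $m_2(R)$, against Lemma~\ref{l:wall}.
\end{proof}

\section{Removing sparse barriers}\label{s:3}

We begin with a version of the estimate in \cite[Section~5]{BC}.

\begin{lemma}\label{l:stair}
Let $B$ be an open disc with $\Gamma\cap\partial B=\emptyset$. Let $A\subset\Gamma\cap B$ be a Borel set with
\begin{equation}\label{sparse}
m_1(A\cap B(P,s))\le\frac{s}{160\,\sigma}\qquad\hbox{for all }P\in\partial B,\ s>0 .
\end{equation}
For every $\omega>0$, any two points $P,P'\in\partial B$ are joined by a path in $\ov B\setminus A$ which meets $\Gamma$ in a finite set and has length at most $|P-P'|+m_1(A)/(2\sigma)+\omega$.
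\end{lemma}

\begin{proof}
Let $\eta=1/(4\sigma)$. Choose coordinates with $P=0$ and $P'=(D,0)$, so that $\ov B$ contains the triangle $\Delta=\{0\le x_2\le\min(x_1,D-x_1)\}$. By (\ref{sparse}) we can fix $H<\eta D/8$ slightly larger than $m_1(A\cap\Delta)$.

Use the 2-Lipschitz coordinates $b=\eta x_1-x_2$ and $h=x_2$. For $k\ge 0$, the parallelogram $\{0\le b,h\le2^{2-k}H\}$ lies in $B(P,2^{4-k}H/\eta)$. Hence the part $A_k$ of $A$ inside it has length at most $\frac25\,2^{-k}H$. We can therefore choose $b_k,h_k\in\,]2^{-k}H,2^{1-k}H[$ so that the lines $\{b=b_k\}$, $k\ge0$, and $\{h=h_k\}$, $k\ge1$, miss $A_k$, while $\{h=h_0\}$ misses $A\cap\Delta$. We also require that each line meets $\Gamma$ in a finite set.

The staircase with successive vertices $\ldots,(b_{k+1},h_{k+1}),(b_k,h_{k+1}),(b_k,h_k),\ldots,(b_0,h_0)$ starts at $P$ and stays in $\Delta\cap\{x_1<D/2\}\setminus A$. It is the graph of a function of $x_1$ with slopes $0$ and $\eta$, so its length exceeds its horizontal extent by at most $\eta h_0/2\le\eta H$. Construct a second staircase from $P'$, with the same $h_0$, and join the two horizontally. The resulting path has length at most $D+2\eta H$.

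Finally, by (\ref{sparse}) there are arbitrarily small circles around $P$ and $P'$ which miss $A$ and meet $\Gamma$ in a finite set. We replace the two ends of the path by short arcs of these circles and of $\partial B$.
\end{proof}

\begin{lemma}\label{l:rem}
Let $x\in K$, $B(x,r)\subset\Omega$ and $\mu(B(x,r))<\ve_0r$. Then there are a disc $B=B(x,\varrho)$ with $r/2<\varrho<r$, a finite time $t_1\le T(x)+6r$, and $0<\delta<r$, such that $\wt\Gamma=\Gamma\setminus B$ is admissible and
\[
\begin{gathered}
m_1(\wt\Gamma)\le m_1(\Gamma)-\delta,\qquad \wt\vp(t)\le\sigma t-\delta\ \ \hbox{for }t\ge t_1,\qquad T\le\wt T+r\ \ \hbox{outside }\ov B,\\
\wt R\setminus R\subset B,\qquad m_2(B\setminus R)\le4r\delta .
\end{gathered}
\]
\end{lemma}

\begin{proof}
{\bf 1.} Let $\nu$ be the image of the restriction of $\mu$ to $B(x,r)$ under $y\mapsto|y-x|$. By the maximal inequality, the radii $\varrho$ with $\nu([\varrho-s,\varrho])>s/(160\sigma)$ for some $s>0$ have measure at most $320\sigma\ve_0r<r/4$. The radii of circles meeting $\Gamma\cap\ov R$ have measure at most $\ve_0r$. Choose $\varrho\in\,]r/2,r[$ outside both sets, with $\Gamma\cap\partial B$ finite.

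Since $x\in\ov R$, the circle $\partial B$ meets $R$. By (P) it avoids $\Gamma$ and lies in $R$. Thus $t_1\doteq\sup_{\partial B}u+2r$ is finite and at most $T(x)+6r$.

\step2 Let $A_s=\Gamma\cap B\cap\{T\le s\}$ and $\psi(s)=m_1(A_s)$. Each $A_s$ satisfies (\ref{sparse}). We claim that, for $y\notin\ov B$,
\begin{equation}\label{causal}
\wt u(y)<s-\frac{\psi(s)}{2\sigma}\qquad\Longrightarrow\qquad u(y)<s .
\end{equation}
Take a path from $R_0$ to $y$ which avoids $\wt\Gamma$ and is shorter than $s-\psi(s)/(2\sigma)$. Replace the portion between its first and last points on $\partial B$ by the path of Lemma~\ref{l:stair} for $A=A_s$. The new path is shorter than $s$, misses $A_s$, and meets $\Gamma$ in a finite subset of $B$. By (P) it avoids $\Gamma$. This proves (\ref{causal}). Since $\psi\le r$, we also get $u\le\wt u+r$ outside $\ov B$.

\step3 The function $s-\psi(s)/(2\sigma)$ vanishes at $0$, tends to infinity, is right continuous, and has only downward jumps. So it takes every positive value. Given $t'>t\ge0$, choose $s$ where it equals $t'$. By (\ref{causal}),
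\[
\wt\vp(t)\le\vp(s)-\psi(s)\le\sigma s-\psi(s)=\sigma t'-\tfrac12\psi(s)\le\sigma t'-\tfrac12\psi(t).
\]
Hence $\wt\vp(t)\le\sigma t-\psi(t)/2$ for all $t$.

\step4 By (P), a.e.\ horizontal or vertical chord of $B$ either lies in $R$ or meets $A_{t_1}$. Hence $m_2(B\setminus R)\le2r\psi(t_1)$. Since $\mu(B)>0$, the set $\Gamma\cap B$ contains a nondegenerate continuum, which meets a set of such chords of positive measure. Thus $\psi(t_1)>0$, and we take $\delta=\psi(t_1)/2$.
\end{proof}

\begin{corollary}\label{c:dens}
For each horizon $\tau$ there is $r_0>0$ such that (\ref{dens}) holds for $x\in K_\tau$ and $r\le\min\{r_0,d(x,R_0)\}$. Moreover $m_1(K_\tau\cap\Omega\setminus\Gamma)=0$.
\end{corollary}

\begin{proof}
Combine Lemmas~\ref{l:rem} and \ref{l:gain}, using a slightly larger horizon if $c_0=0$. The last claim follows because $m_1$-a.e.\ point outside $\Gamma$ has zero density.
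\end{proof}

\begin{lemma}\label{l:area}
If $c_0=0$, then $m_2(K)=0$.
\end{lemma}

\begin{proof}
{\bf 1.} It suffices to show $m_2(E)=0$, where $E$ is the set of points of zero density in $K\cap\Omega$. Let $x\in E$. By Corollary~\ref{c:dens}, $T(x)\ge\tau^*$. Apply Lemma~\ref{l:rem} with radii $r,r/2,r/4,\ldots$. By step 4 of its proof, each of the resulting circles is joined to the next by a chord lying in $R$. Hence $T(x)<\infty$.

\step2 Suppose $x,x'\in E$ and $\tau^*<T(x)<T(x')$. Apply Lemma~\ref{l:rem} at $x$ with $r$ small. Then $T>\tau^*$ on $B$, so the characteristic function of $R$ is a.e.\ constant there. By Lemma~\ref{l:el}(i), $m_2(B\setminus R)=0$. Moreover $\wt T>t_1$ near $x'$. As in \cite{BC}, add to $\wt\Gamma$ a small circle of length less than $\delta$ around $x'$. This wall is admissible and has smaller burned area, a contradiction. Hence $E$ lies in at most two level sets of $T$.

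\step3 Let $x\in E$, $s=T(x)$, and let $r$ be small. An almost optimal path to a point near $x$ has a portion crossing the annulus $r\le|y-x|\le2r$, on which $u<s-r/2$. This portion has horizontal or vertical extent at least $r/2$. Through its points draw the perpendicular segments of length $r/2$. By (P), all of them lie in $\{u<s\}$, except for a set of measure $o(r)$. So $x$ is not a Lebesgue density point of $\{T=s\}$. With step 2, this gives $m_2(E)=0$.
\end{proof}

The next elementary fact bounds the time needed to go around a compact obstacle.

\begin{lemma}\label{l:loop}
Let $Q$ be a closed disc or rectangle and $A\subset Q$ a compact set of finite length. Two points in the same component of $Q\setminus A$ are joined in $Q\setminus A$ by a path of length at most $C(\operatorname{diam}Q+m_1(A))$.
\end{lemma}

\begin{proof}
Join the points by a path $\xi$ in $Q\setminus A$. Cover $A$ by finitely many open discs in general position which miss $\xi$ and whose radii have sum at most $m_1(A)+\operatorname{diam}Q$. After removing these discs from $Q$, the component containing $\xi$ is bounded by finitely many disjoint Jordan curves, of total length at most $C(\operatorname{diam}Q+m_1(A))$. Follow the segment between the two points. Whenever it leaves the component through one of these curves, follow the curve to its last intersection with the segment.
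\end{proof}

It remains to exclude that small walls accumulate on a large part of $\partial R_0$.

\begin{lemma}\label{l:bdry}
If $c_0>0$, then $m_1(K\cap\partial R_0)=0$.
\end{lemma}

\begin{proof}
Since $\mu(\partial R_0)=0$, it suffices to bound the number $N$ of distinct points $x_1,\dots,x_N\in K\cap\partial R_0$ of zero density. We may replace $\Gamma$ by the optimal barrier $\widehat\Gamma$ of Lemma~\ref{l:wall}, which has the same $\mu$. The constants $C_0,C_1,\dots$ do not depend on $N$.

\step1 Let $r$ be small and $\mu(\ov B(y,2r))\le r$. We claim that $u$ oscillates by at most $C_0r$ along any path $\xi$ in $R\cap\ov B(y,r)$. The function $u$ is continuous along $\xi$. It vanishes on $\ov{R_0}\setminus\Gamma$, since $\partial R_0$ is Lipschitz and $\Gamma\cap R_0$ is countable. So we may assume that $\xi$ lies in $\Omega$ and, by Corollary~\ref{c:dens}, that its endpoints are not in $K$.

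If $K\cup\partial R_0$ separated these endpoints in $\ov B(y,2r)$, some point of $\xi$ would lie on a nondegenerate continuum contained in $K\cap\Omega$, hence in $\Gamma$. This is impossible. The claim follows from Lemmas~\ref{l:loop} and \ref{l:el}(ii).

\step2 Choose $\rho$ much smaller than $1/N$ and than the distances between the $x_j$, with $\mu(\ov B(x_j,2\rho))<\ve_0\rho/16$. Some circle around $x_j$ with radius in $]\rho/2,\rho[$ avoids $\Gamma$, and it meets $R_0$. By step 1, $u\le C_1\rho$ on $R\cap B(x_j,\rho/2)$.

Pick $y_j\in K\cap\Omega\cap B(x_j,\rho/4)$. Let $r$ be the supremum of the radii $s\le\rho/4$ with $\mu(B(y_j,s))\ge\ve_0s$. Then $0<r\le\rho/16$. We can thus find $B_j=B(y_j,r_j)$, with $r<r_j<2r$, such that
\[
\Gamma\cap\partial B_j=\emptyset,\qquad\mu(B_j)\ge\ve_0r_j/2,\qquad\mu(\ov B(y_j,2r_j))\le r_j .
\]

\step3 Let $\delta>0$ be very small. Define $\Psi$ on $\ov B_j$ as the dilation with center $y_j$ and ratio $(1-\delta/r_j)^{-1}$, followed by the projection onto $\ov B_j$. Elsewhere let $\Psi$ be the identity. The wall $\Psi^{-1}(\Gamma)$ is shorter than $\Gamma$ by at least $N\ve_0\delta/2$.

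Put $M=8C_0+2$. Consider a path of length $\ell$ avoiding $\Psi^{-1}(\Gamma)$, from a point $x$ with $B(x,M\delta)\subset R_0$ to a point $y$. Its image under $\Psi$ starts in $R_0$ and avoids $\Gamma$. We claim that
\begin{equation}\label{head}
u(\Psi(y))\le(\ell-M\delta/2)^+ .
\end{equation}
If the path visits two discs $\ov B_j$, use the bound $u\le C_1\rho$ at its last visit. If it visits only one, and the portion between its first and last visit is longer than $2C_0r_j$, project the image of this portion onto $\ov B_j$. Step 1 then gives $u(\Psi(y))\le\ell-C_0r_j$. In the remaining cases the image has length at most $\ell+4C_0\delta$ and stays in $R_0$ for an initial length $(M-1)\delta$. This proves (\ref{head}).

\step4 Since $\partial R_0$ is Lipschitz, there is a smooth, compactly supported field $X$ with $B(x+sX(x),s)\subset R_0$ for all $x\in R_0$ and all small $s>0$. Let $L={\rm Lip}(X)$, $\Phi(x)=x+M\delta X(x)$, and $\wt\Gamma=(\Psi\circ\Phi)^{-1}(\Gamma)$. By (\ref{head}),
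\[
\wt\vp(t)\le(1+2LM\delta)\,\vp(t'),\qquad\qquad t'\doteq\bigl((1+LM\delta)t-M\delta/2\bigr)^+ .
\]
For $t\le1/(8L)$ this is at most $\sigma t$. For larger $t$ we have $t'\ge C_1\rho$, so the saving $N\ve_0\delta/2$ can be subtracted. Only $t\le2m_1(\Gamma)/\sigma$ matters, and there $\wt\vp(t)\le\sigma t+(C_2-N\ve_0/2)\delta$. Since $\wt R\subset(\Psi\circ\Phi)^{-1}(R)$ and $\sum r_j\le1$, we also have $\J(\wt\Gamma)\le\J(\Gamma)+(C_3-c_0N\ve_0/2)\delta$. For $N$ large this contradicts optimality.
\end{proof}

\section{The minimum time function near a typical point}\label{s:4}

Through Section~\ref{s:6} we fix a horizon $\tau$ and set $\ov T\doteq\min\{T,\tau\}$. Let $\mu_\tau$ be the restriction of $\mu$ to $\{T<\tau\}$ if $\tau$ is finite, and $\mu_\infty\doteq\mu$.

\begin{lemma}\label{l:free}
(i) If $x,y$ are joined by a path of length $\ell$ in $\Omega\setminus K_\tau$, then $\ov T(y)\le\ov T(x)+\ell$.

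(ii) Each $y\in\ov R\cap\Omega$ is a limit of points $y_n\in R\setminus K_\tau$ with $T(y_n)\to T(y)$.

(iii) A component of $\R^2\setminus K_\tau$ contained in a closed disc or rectangle $Q\subset\Omega$ does not meet $R$.
\end{lemma}

\begin{proof}
(i) Assume $T(x)+\ell<\tau$. By Lemma~\ref{l:el}(ii), a first point of $K$ on the path would belong to $K_\tau$. So the path misses $K$, and the same lemma gives the inequality.

(ii) By Corollary~\ref{c:dens}, paths avoiding $\Gamma$ meet $K_\tau\cap\Omega$ in zero length. Choose $y_n$ near the ends of almost optimal paths, and use lower semicontinuity.

(iii) A continuum in $K_\tau\cap Q$ separates the component from $R_0$. Adding it to $\Gamma$ costs no length. If the component met $R$, this would lower the burned area, by Lemma~\ref{l:el}(i).
\end{proof}

\begin{lemma}\label{l:typ}
There is a countable family $\mathcal F$ of disjoint compact sets $F\subset\Gamma\cap K_\tau\cap\Omega$, covering $\mu_\tau$-almost every point, with the following properties. Each $F$ lies on an oriented $C^1$ arc. It carries a constant $\gamma>0$ and continuous functions $T^\pm$, $a^\pm$, with $|a^\pm|\le1$ and $T^-=T<\tau-3\gamma$. One of the alternatives
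\[
T^+=T^-,\qquad\qquad T^-+3\gamma<T^+<\tau-3\gamma,\qquad\qquad T^+=\tau
\]
holds on all of $F$. For every $\epsilon>0$ there is $\varrho>0$ such that, for all $z\in F$, the following holds in $B(z,\varrho)$, in coordinates centered at $z$ with first axis along the arc.
\begin{itemize}
\item[(i)] $K_\tau\subset\{|y_2|\le\epsilon|y_1|\}$. The length of $K_\tau\cap B(z,s)\cap\{\pm y_1>0\}$ differs from $s$ by at most $\epsilon s$.
\item[(ii)] $\ov T(y)\to T^\pm(z)$ as $y\to z$ in the sector $\{\pm y_2>\epsilon|y_1|\}$. If $y\in\ov R$, then $\ov T(y)$ is finite and lies within $C|y-z|$ of $T^-(z)$ or of $T^+(z)$.
\item[(iii)] If $T^\pm(z)<\tau$ and $|T(y)-T^\pm(z)|<\gamma$, then
\[
|T(y)-T^\pm(z)-a^\pm(z)\,y_1|\le C\bigl(|y_2|+\epsilon|y_1|\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} By rectifiability, through $\mu_\tau$-a.e.\ point $z$ passes a $C^1$ arc $\mathcal C$, from a fixed countable family, such that
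\[
\mu(B(z,s)\setminus\mathcal C)+m_1(\mathcal C\cap B(z,s)\setminus K_\tau)=o(s).
\]
Together with (\ref{dens}), this gives (i) at $z$. By Lemma~\ref{l:free}(i), $\ov T$ has limits $T^\pm(z)$ in the two sectors. We orient the arc so that $T^-\le T^+$.

Let $y\in\ov R$ be close to $z$. There is a closed disc $Q$ centered at $z$, with radius in $]\,|y-z|,2|y-z|\,[$, whose boundary meets $K_\tau$ only within the two points of $\mathcal C\cap\partial Q$. By Lemma~\ref{l:free}(iii), only the components of $Q\setminus K_\tau$ which contain the sectors can meet $R$. Lemmas~\ref{l:loop} and \ref{l:free} now give (ii), and also $T(z)=T^-(z)<\tau$.

\step2 By the theorems of Egorov and Lusin we can pass to compact sets $F$ on which (i), (ii) and one of the three alternatives hold uniformly. Suppose $T^\pm<\tau$ on $F$. Joining nearby points $z,z'\in F$ by two segments in their sectors, we get $|T^\pm(z)-T^\pm(z')|\le(1+o(1))|z-z'|$. Hence $T^\pm$ has a derivative $a^\pm\in[-1,1]$ along $F$ at a.e.\ density point $z$ of $F$.

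For such $z$, and $y$ as in (iii), choose $z'\in F$ with $|z'-y|\le|y_2|+o(|y_1|)$. By (ii) at $z'$ and the choice of $\gamma$, we have $|T(y)-T^\pm(z')|\le C|y-z'|$. This gives (iii) at $z$. A second application of the theorems of Egorov and Lusin makes (iii) uniform and $a^\pm$ continuous. (If $T^+=\tau$, put $a^+=0$.)
\end{proof}

\subsection{Flat boxes}
Let $F\in\mathcal F$, and let $0<\epsilon\ll\alpha\ll1$ be parameters. Take $p,q\in F$, with $q$ following $p$ on the arc. We always assume that $\rho\doteq|p-q|$ is sufficiently small, depending on $F$ and on all parameters. Choose coordinates with $p=(0,0)$, $q=(\rho,0)$, and set
\[
\Lambda(s)\doteq\min\{s,\rho-s\},\qquad Q\doteq[0,\rho]\times[-\rho,\rho],\qquad Z\doteq\{x\in Q\,;\ |x_2|\le4\alpha\Lambda(x_1)\}.
\]
We call $Q$ a {\bf flat box}. All modifications will take place in the rhombus $Z$. The upper and lower parts of $\partial Z\setminus\{p,q\}$ are denoted by $\partial^\pm Z$. Lemma~\ref{l:typ}, with a smaller $\epsilon$, gives
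\begin{equation}\label{thin}
\begin{gathered}
K_\tau\cap Q\subset\{|x_2|\le\epsilon\Lambda(x_1)\},\qquad m_1(K_\tau\cap Q)\ge\rho/2,\\
m_1(K_\tau\cap Q\cap\{x_1\le s\})\le(1+\epsilon)s,\qquad m_1(K_\tau\cap Q\cap\{x_1\ge\rho-s\})\le(1+\epsilon)s .
\end{gathered}
\end{equation}
Let $V^-$ and $V^+$ be the components of $Q\setminus K_\tau$ containing the bottom and the top of $Q$. By Lemma~\ref{l:loop},
\begin{equation}\label{V}
T^\pm(p)-C\rho\le\ov T\le T^\pm(p)+C\rho\qquad\hbox{on }V^\pm .
\end{equation}
For each sign with $T^\pm<\tau$, define
\[
K^\pm\doteq\{y\in K\cap Q\,;\ |T(y)-T^\pm(p)|<\gamma\},\qquad\qquad t^\pm\doteq\sup_{K^\pm}T .
\]
If $|y-p|\le10\rho$, $|y_2|\le4\alpha|y_1|$ and $|T(y)-T^\pm(p)|<\gamma$, then
\begin{equation}\label{exp}
|T(y)-T^\pm(p)-a^\pm(p)\,y_1|\le C\alpha|y_1| .
\end{equation}
The analogous expansion holds at $q$.

The next lemma shows that a change inside $Z$ can speed up the fire only at walls which were due later than the ones removed.

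\begin{lemma}\label{l:repl}
Fix a sign with $T^\pm<\tau$ and $K^\pm\ne\emptyset$. Let $Y$ be compact, with $K^\pm\subset Y\subset Z$. Let $\Sigma\subset Y$ be a wall containing $p,q$, with $\partial Y\subset\Sigma\cup\partial^\pm Z$. If $T^+=T^-$, we only require $\partial Y\subset\Sigma\cup\partial Z$. Put
\begin{equation}\label{comp}
\wt\Gamma\doteq(\Gamma\setminus Y)\cup\Sigma .
\end{equation}
(i) If $y\in K\setminus Y$ and $\wt T(y)<T(y)$, then $T(y)\ge t^\pm$.

\noindent(ii) Assume that $u\le\wt u+\eta$ outside $Y$, for some $\eta\ge0$, and that
\begin{gather}
m_1(\Sigma\cap\{\wt T\le t\})\le\mu(Y\cap\{T\le t\})\qquad\hbox{for all }t,\label{timing}\\
0<\delta\le\mu(Y\cap\{T\le t^\pm\})-m_1(\Sigma)-\sigma\eta .\notag
\end{gather}
Then $m_2(Y\setminus R)>\kappa\delta$, with $\kappa$ as in Lemma~\ref{l:gain}.
\end{lemma}

\begin{proof}
(i) Almost optimal paths for $\wt\Gamma$ ending near $y$ must enter $Y$. The first entrance point $P$ of a suitable one lies on $\partial Z$ and satisfies
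\begin{equation}\label{early}
T(P)+|P-y|<T(y).
\end{equation}
Suppose $T(y)<t^\pm$. By (\ref{exp}), $T(P)$ and $t^\pm$ are within $2\rho$ of $T^\pm(p)$. Hence so is $T(y)$, and $|P-y|\le4\rho$. Since $y\notin K^\pm$, we have $y\in K_\tau\setminus Q$. By Lemma~\ref{l:typ}(i), $y_1<0$ or $y_1>\rho$. By symmetry assume $y_1<0$.

If $a^\pm(p)\ge-1/2$, then (\ref{exp}) gives $T(y)-T(P)\le(\frac12+C\alpha)(P_1-y_1)$, against (\ref{early}). If $a^\pm(p)<-1/2$, it gives $T(y)>T^\pm(p)\ge t^\pm$, again a contradiction.

(ii) If $t+\eta<t^\pm$, then (i) and (\ref{timing}) give $\wt\vp(t)\le\vp(t)$. If $t+\eta\ge t^\pm$, then
\[
\wt\vp(t)\le\vp(t+\eta)-\mu(Y\cap\{T\le t^\pm\})+m_1(\Sigma)\le\sigma t-\delta .
\]
Moreover $\wt R\setminus R\subset Y$, $t^\pm<\tau$, and $\delta,\eta\le2\rho<\kappa$. Apply Lemma~\ref{l:gain}.
\end{proof}

\begin{lemma}\label{l:jump}
If $T^+=T^-$ on $F$, then $F$ is finite.
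\end{lemma}

\begin{proof}
Otherwise there are arbitrarily small flat boxes. Take $Y=Z$ and $\Sigma=\{p,q\}$. By (\ref{exp}), $T(P')\le T(P)+|P-P'|+C\alpha\rho$ for all $P,P'\in\partial Z$. Applying this to the first and last points of a path in $Z$, we get $u\le\wt u+C\alpha\rho$ outside $Z$. For $\alpha$ small, Lemma~\ref{l:repl} with $\delta=\rho/4$ gives $\rho^2\ge m_2(Z)>\kappa\rho/4$. This fails for small $\rho$.
\end{proof}

We discard these sets, so that from now on $T^+>T^-+3\gamma$. By (\ref{V}), $V^-\ne V^+$. By Lemmas~\ref{l:free} and \ref{l:typ}(ii),
\begin{equation}\label{Km}
\ov R\cap Q\subset\ov{V^-}\cup\ov{V^+},\qquad\qquad K^-=K\cap\ov{V^-}=\ov{V^-}\setminus V^- .
\end{equation}
The compact set $K^-$ separates the bottom of $Q$ from the top. It therefore contains an arc $\Sigma_0$ from $p$ to $q$.

We next show that displacing the wall by $h$ advances the fire elsewhere only by $O(\alpha h)$.

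\begin{lemma}\label{l:shift}
Let $\Sigma$ be the graph of a Lipschitz function $f$ on $[0,\rho]$ with $|f|\le3\alpha\Lambda$. Let $Y=Z\cap\{x_2\le f(x_1)\}$ and define $\wt\Gamma$ by (\ref{comp}). Assume that $0<h<\rho/2$ and $Q\cap\{x_2\le f(x_1)-h\}\subset V^-$. Then:
\begin{itemize}
\item[(i)] $u\le\wt u+8\alpha h$ outside $Y$, and $m_2(Y\setminus R)\le\rho h$.
\item[(ii)] $|T(p)-T(q)|\le m_1(\Sigma)+8\alpha h$.
\item[(iii)] For $y'\in\Sigma\setminus\{p,q\}$ there is $x\in V^-\cap Z$ with $|x-y'|\le h$ and $T(x)\le\wt T(y')+h$.
\end{itemize}
If $T^+<\tau$, statement (i) also holds with the upper and lower sides interchanged.
\end{lemma}

\begin{proof}
Let $\Theta(x)$ be the nearest point projection of $(x_1,x_2-h)$ onto $Z$. The map $\Theta$ is 1-Lipschitz and sends $Y$ into $V^-$. It moves points of $Y$ by at most $h$, and it moves points of the closure of $\partial^-Z$ along $\partial^-Z$ by at most $4\alpha h$. We claim that, if a path of length $\ell$ avoiding $\wt\Gamma$ joins $P\in\partial^-Z$ with $x\in Y$, then
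\begin{equation}\label{theta}
T(\Theta(x))\le T(P)+\ell+4\alpha h .
\end{equation}
By (\ref{V}) we may assume $\ell\le C\rho$. Each excursion of the path outside $Y$ avoids $\Gamma$ and has its ends on $\partial^-Z$. Since $T^+>T^-+3\gamma$, it is too short to meet $\partial^+Z$. It thus stays outside the convex set $Z$, and can be replaced by an arc of $\partial^-Z$ which is not longer. We obtain a path in $Y$. Its image under $\Theta$ lies in $V^-$, and (\ref{theta}) follows from Lemma~\ref{l:free}(i).

For (i), apply (\ref{theta}) between the first and last points of a path in $Y$. The area bound holds because $V^-\setminus R$ is countable. For (ii), use the path $\Theta(\Sigma)$. For (iii), take $x=\Theta(y')$. A path ending near $y'$ either ends in $Y$, and then (\ref{theta}) applies, or it has crossed $\partial^+Z$. In the latter case it is longer than $T(x)$, by (i) and (\ref{V}). The proof for the upper side is the same.
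\end{proof}

\section{Moving a wall away from the fire}\label{s:5}

Fix $0<\lambda\le\ve_0^2$ and put $\theta\doteq6\sqrt\lambda$. Consider a flat box with $\epsilon\ll\alpha\ll\lambda$. For $I\subset[0,\rho]$ define the excess
\[
e(I)\doteq m_1\bigl(K^-\cap\{x_1\in I\}\bigr)-|I| .
\]
Since $\Sigma_0$ projects onto $[0,\rho]$, this is a measure, and $e(I)\ge m_1((K^-\setminus\Sigma_0)\cap\{x_1\in I\})$. We extend it by zero to $\R$. Let $U$ be the union of all open intervals $I$ with $e(I)>\lambda|I|$. Its components will be called {\bf bad intervals}, and the points of $[0,\rho]\setminus U$ {\bf good points}. Let $r$ be the largest length of a bad interval, with $r=0$ if there is none. Our goal is to show that $r=0$.

\begin{lemma}\label{l:good}
(i) The points $0,\rho$ are good. Each bad interval $I=\,]b,b'[$ satisfies
\[
e(I)\ge\lambda|I|/2,\qquad\qquad|I|\le(4\epsilon/\lambda)\min\{b,\rho-b'\}.
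\]
(ii) Over a good point $s$ there is exactly one point $(s,g(s))$ of $K^-$, and
\[
K^-\subset\{|x_2-g(s)|\le\theta|x_1-s|\}.
\]
(iii) $T(y)\le T(x)+C(|x-y|+r)$ for all $y\in K^-$ and $x\in V^-\cap Z$.
\end{lemma}

\begin{proof}
(i) By (\ref{thin}), $e([0,s])\le\epsilon s$ and $e([\rho-s,\rho])\le\epsilon s$. Each compact subinterval of $I$ is covered by intervals $I'\subset I$ with $e(I')>\lambda|I'|$, overlapping at most twice. These two facts give (i).

(ii) Every interval $I$ containing $s$ has $e(I)\le\lambda|I|$. Pick $z=(s,g(s))\in\Sigma_0$, and first let $y\in\Sigma_0$. If $I$ is the projection of the subarc from $z$ to $y$, the length $\ell$ of this subarc satisfies $2|I|-|y_1-s|\le\ell\le(1+\lambda)|I|$. Hence $|y-z|\le\frac{1+\lambda}{1-\lambda}|y_1-s|$, which gives $|y_2-g(s)|\le3\sqrt\lambda\,|y_1-s|$.

Next let $y\in K^-\setminus\Sigma_0$ and $h=d(y,\Sigma_0)$. By (\ref{thin}) the disc $B(y,h)$ lies in $Q$. It meets $V^-$ and misses $\Sigma_0$, so it misses $V^+$. By (\ref{Km}), $K\cap B(y,h)\subset K^-\setminus\Sigma_0$. Thus (\ref{dens}) gives $\ve_0h\le\lambda(|y_1-s|+2h)$, and so $h\le2\sqrt\lambda\,|y_1-s|$. Combining this with the estimate on $\Sigma_0$ proves (ii).

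(iii) Let $H=2|x-y|+2r$. Choose good points $s<s'$ with $s'-s\le H$, such that $[s,s']$ is a neighborhood of $x_1$ and $y_1$ in $[0,\rho]$. Let $Q'=Q\cap([s,s']\times[y_2-H,y_2+H])$. By (ii), $\partial Q'$ meets $K^-$ in two points. The lower arc between them lies in $V^-$ and the upper arc misses $V^-$. Hence $V^-\cap Q'$ is a single component of $Q'\setminus K^-$, with $y$ in its closure. Since $m_1(K^-\cap Q')\le2H$, we conclude by Lemma~\ref{l:loop}.
\end{proof}

We extend $g$ affinely to each bad interval. Then $g$ is $\theta$-Lipschitz, $|g|\le\epsilon\Lambda$, and $|y_2-g(y_1)|\le2\theta r$ on $K^-$. In particular, if $r=0$ then $K^-$ is the graph of $g$.

\begin{lemma}\label{l:lift}
Let $r>0$, $M\ge8$, $64\alpha M\le\lambda$ and $8M\epsilon\le\lambda\alpha$. There is a graph $\Sigma$ satisfying the assumptions of Lemma~\ref{l:shift} with $h=3Mr$, such that $K^-\subset Y$ and
\begin{equation}\label{short}
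m_1(\Sigma)\le m_1(K^-)-\lambda r/4 .
\end{equation}
Moreover, each point of $\Sigma$ is matched with one or more points of $K^-$ at distance at most $h$, in such a way that the points matched with any Borel set $E\subset\Sigma$ have length at least $m_1(E)$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $]b,b'[$ be a bad interval of length $r$, and put $H=Mr$. By Lemma~\ref{l:good}(i) there are good points $s_1\le b$ and $s_2\ge b'$ with $s_1,\rho-s_2\in[H/\alpha,2H/\alpha]$. Write $G(s)=(s,g(s))$. Define vectors $v,w$ with vertical components $v_2=H$ and $w_2=H+g(b)-g(b')$, and with the smallest horizontal components such that
\[
|G(s_1)+v-p|=s_1,\qquad\qquad|G(s_2)+w-q|=\rho-s_2 .
\]
The curve $\Sigma$ consists of five pieces:
\begin{itemize}
\item the two segments, or \emph{ramps}, from $p$ to $G(s_1)+v$ and from $G(s_2)+w$ to $q$;
\item the two translated graphs $G([s_1,b])+v$ and $G([b',s_2])+w$;
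\item the horizontal segment, or \emph{bridge}, from $G(b)+v$ to $G(b')+w$.
\end{itemize}
The inclination $\beta$ of each ramp satisfies $\alpha/4\le\sin\beta\le2\alpha$. Hence
\[
0\le-v_1\le8\alpha H\le\lambda r/8,\qquad\qquad 0\le w_1\le\lambda r/8 .
\]
So $\Sigma$ is the graph of a function $f$. Along the ramps $\alpha\Lambda/4\le f\le2H$ and $\epsilon\Lambda\le r$. Between the ramps $|f-g-H|\le r$. It follows that $|f|\le3\alpha\Lambda$, and that $f(y_1)-3H<y_2\le f(y_1)$ on $K^-$. By (\ref{Km}), the assumptions of Lemma~\ref{l:shift} hold, and $K^-\subset Y$.

\step2 Match the point of the left ramp at distance $s$ from $p$ with the lowest point of $K^-$ over $s$, and similarly on the right. Match the translate of $G(s)$, for $s$ good, with $G(s)$. Match each point of the segment replacing a bad interval with all points of $K^-$ over that interval.

Projection does not increase length, and a chord is not longer than the part of $\Sigma_0$ it replaces. The bridge has length at most $r+\lambda r/4$, while $K^-$ has length at least $r+\lambda r/2$ over $]b,b'[$. This proves (\ref{short}) and the property of the matching.
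\end{proof}

Given $0<c\le1/4$, we call the box {\bf $c$-transversal} if $|a^-(p)|,|a^-(q)|\le1-4c$. In this case we compare $T$ with the arrival time in the absence of walls inside $Q$,
\[
T_0(x)\doteq\min_{w\in\partial Q}\bigl\{T(w)+|x-w|\bigr\}.
\]
This function is 1-Lipschitz. Considering the first point of a path in $Q$, we see that
\begin{equation}\label{T0}
T_0\le\wt T\quad\hbox{in the interior of $Q$, whenever $\wt\Gamma$ agrees with $\Gamma$ outside $Z$.}
\end{equation}

\begin{lemma}\label{l:T0}
Let the box be $c$-transversal, with $\theta<c$ and $\alpha$ small compared with $c$. Then $\partial T_0/\partial x_2\ge c$ a.e.\ on each vertical segment in $Z$. Moreover $T\le T_0+Cr$ on $K^-\setminus\{p,q\}$, and $T\le T_0$ at the points $(s,-2\epsilon\Lambda(s))$, $0<s<\rho$.
\end{lemma}

\begin{proof}
Let $x\in Z\setminus\{p,q\}$, and let $w$ attain the minimum. Applying (\ref{exp}) at the point of $\partial^-Z$ below $x$, we get $T_0(x)\le T(p)+(1-3c)x_1$. By (\ref{V}), $w\notin V^+$.

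Suppose $w=(0,-k)$ with $k\ge0$. Then $T(w)\ge T(p)-k$, so $x_1-k\le(1-3c)x_1$. Thus $k\ge3cx_1$, and the segment from $w$ to $x$ rises with slope at least $2c$. The same holds if $w$ is on the right side of $Q$, and trivially if it is on the bottom. Hence the unit vector from $w$ to $x$ has vertical component at least $c$, which proves the first claim.

If $x=(s,-2\epsilon\Lambda(s))$, or if $x=(s,g(s))$ with $s$ good, this segment does not meet $K^-$ before reaching $x$. Hence $T\le T_0(x)$ along it. The estimate on $K^-$ now follows from Lemma~\ref{l:good}(iii).
\end{proof}

\begin{lemma}\label{l:trans}
Given $F$, $c$ and $\lambda$ with $\theta<c$, every sufficiently small $c$-transversal flat box has $r=0$.
\end{lemma}

\begin{proof}
Suppose $r>0$. We choose $M$ large depending on $c$, then $\alpha$ and $\epsilon$ small, and take $\Sigma$ from Lemma~\ref{l:lift}. We claim that $T(y)\le T_0(y')$ whenever $y'\in\Sigma\setminus\{p,q\}$ is matched with $y$.

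Between the ramps, $|y_1'-y_1|\le2r$ and $y_2'-y_2\ge(M-1)r$. By Lemma~\ref{l:T0},
\[
T_0(y')\ge T_0(y)+c(M-1)r-2r\ge T(y)
\]
for $M$ large. On the left ramp, let $y'=(s\cos\beta,s\sin\beta)$ and $x=(s,-2\epsilon s)$. Since $y$ is the first point of $K^-$ above $x$, we have $T(y)\le T_0(x)+3\epsilon s$. On the other hand, $T_0(y')\ge T_0(x)+c\alpha s/4-4\alpha^2s$. The right ramp is similar, and the claim follows.

By (\ref{T0}) and the property of the matching, (\ref{timing}) holds. We apply Lemma~\ref{l:repl} with $\eta=24\alpha Mr\le\lambda r/(8\sigma)$ and $\delta=\lambda r/8$. By Lemma~\ref{l:shift}(i) it gives $3Mr\rho>\kappa\lambda r/8$, which fails for small $\rho$.
\end{proof}

\section{Proof of Theorems~\ref{t:1} and \ref{t:2}}\label{s:6}

Call $x$ {\bf typical} if it is a density point of some $F\in\mathcal F$, relative to its arc. Take $\lambda=\ve_0^2$. In steps 1--4 we show that $\mu_\tau$-a.e.\ typical point $x$ lies in the interior of arbitrarily small flat boxes with $r=0$. If $|a^-(x)|<1$, this follows from Lemma~\ref{l:trans}, applied with a smaller $\lambda$ if necessary. So we assume $|a^-(x)|=1$ and put $t_0=T(x)$.

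\step1 Let $\mathcal S=\{t\,;\ \vp(t)=\sigma t\}$. The function $T$ is Lipschitz on each $F$, with derivative $a^-$. By the area formula, for a.e.\ $t<\tau$,
\begin{equation}\label{rate}
\frac{d\vp}{dt}(t)=\sum\Bigl\{\frac1{|a^-(z)|}\,;\ z\hbox{ typical},\ T(z)=t,\ a^-(z)\ne0\Bigr\}.
\end{equation}
Moreover, the points with $a^-\ne0$ at which $T$ belongs to a given null set of times have zero length. We may therefore assume that (\ref{rate}) holds at $t_0$. We may also assume that $t_0$ is a density point of each of the following sets to which it belongs: the set $\mathcal S$, and the sets $T(F\cap D)$, where $F\in\mathcal F$ and $D$ is a closed disc with rational center and radius.

\step2 Suppose that $t_0\in\mathcal S$ and that all terms of the sum (\ref{rate}) at $t_0$ equal $1$. The derivative equals $\sigma$, so there are exactly $n=\sigma$ such points $z_1,\dots,z_n$, one of which is $x$. Say $z_i\in F_i$.

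By step 1 and Lemma~\ref{l:typ}(iii), there are times $t_1<t_0<t_2$ in $\mathcal S$, arbitrarily close to $t_0$, such that each $z_i$ lies between two nearby points of $F_i$ where $T$ equals $t_1$ and $t_2$. These pairs define disjoint flat boxes. By (\ref{exp}), $t_1<T\le t_2$ on each of the corresponding sets $K_i^-$, except at one point. Hence
\[
\sum_{i=1}^n m_1(K_i^-)\le\vp(t_2)-\vp(t_1)=n\,(t_2-t_1).
\]
If the $i$-th box has $r=0$, Lemma~\ref{l:shift}(ii) with $f=g$ and $h\to0$ gives $t_2-t_1\le m_1(K_i^-)$. If it has $r>0$, use the graph of Lemma~\ref{l:lift} with $M=8$ and $\alpha$ small. Then (\ref{short}) gives $t_2-t_1<m_1(K_i^-)$. Therefore all $n$ boxes have $r=0$.

\step3 Suppose next that some typical point $\hat x$ has $T(\hat x)=t_0$ and $0<|a^-(\hat x)|<1$. We borrow time from the wall through $\hat x$. Objects related to it carry a hat. After a reflection, $a\doteq a^-(\hat x)>0$. Put $c=(1-a)/8$.

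By Lemma~\ref{l:trans} there is a small $c$-transversal box $\widehat Q$, not containing $x$ and almost centered at $\hat x$, where $\widehat K^-$ is the graph of a $\hat\theta$-Lipschitz function $\hat g$. Here $\hat\theta$ and $\hat\alpha$ are as small as we wish. Put $\omega=a\hat\rho/8$. By Lemma~\ref{l:typ}(iii),
\begin{equation}\label{quarters}
T(s,\hat g(s))<t_0-\omega\ \ \hbox{for }s\le\hat\rho/4,\qquad T(s,\hat g(s))>t_0+\omega\ \ \hbox{for }s\ge3\hat\rho/4 .
\end{equation}

Now take a much smaller flat box $Q$ around $x$, and suppose that it has $r>0$. Let $\Sigma,Y$ be given by Lemma~\ref{l:lift} with $M=8$. By Lemmas~\ref{l:shift}(iii) and \ref{l:good}(iii), the wall (\ref{comp}) satisfies
\begin{equation}\label{adv}
T(y)\le\wt T(y')+C_1r\qquad\hbox{whenever $y'\ne p,q$ is matched with $y$,}
\end{equation}
with an absolute constant $C_1$. To compensate, we replace $\widehat K^-$ by the curve $\widehat\Sigma$ parameterized by
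\[
\zeta(s)=(s,\hat g(s))+k\chi(s)\,(-c,1),\qquad\chi\doteq\min\{1,4\widehat\Lambda/\hat\rho\},\qquad k\doteq\frac{2\sigma(C_1+1)}c\,r .
\]
Since $k/\hat\rho$ is as small as we wish, $\widehat\Sigma$ is a graph satisfying the assumptions of Lemma~\ref{l:shift} with $h=2k$, and $\widehat K^-\subset\widehat Y$. By Lemma~\ref{l:T0}, $\widehat T_0(\zeta(s))\ge T(s,\hat g(s))$. A Taylor expansion gives
\begin{equation}\label{loan}
|\zeta'|\le\sqrt{1+\hat g'^2}-ck\chi'+3\hat\theta k|\chi'| .
\end{equation}
Thus the first quarter of the curve is shortened by at least $(c-3\hat\theta)k\ge ck/2$, the middle half keeps its length, and the last quarter grows by at most $(c+3\hat\theta)k$.

Let $\eta=192\alpha r+16\hat\alpha k$ be the sum of the two errors in Lemma~\ref{l:shift}(i). Since $k/r$ is fixed, we can choose $\alpha,\hat\alpha,\hat\theta$ at the outset so that
\begin{equation}\label{cheap}
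\sigma\eta+6\hat\theta k\le\lambda r/8 .
\end{equation}
Now let $\wt\Gamma=(\Gamma\setminus(Y\cup\widehat Y))\cup\Sigma\cup\widehat\Sigma$. The proof of (\ref{theta}) involves only paths close to the box, so (\ref{theta}) remains true at both sites. Given a path, apply it between the first and last visit to the site entered first, and then to the other site along the rest of the path. This gives $u\le\wt u+\eta$ outside $Y\cup\widehat Y$. In the same way, (\ref{adv}) holds with an additional error $\eta$, and $T(s,\hat g(s))\le\wt T(\zeta(s))+\eta$. We check admissibility in three ranges of time, recalling that $\eta\le r\le\rho\ll\omega$.
\begin{itemize}
\item For $t<t_0-\omega/2$, the fire has not reached $Q$, so only the change in $\widehat Q$ matters. Lemma~\ref{l:repl}(i), together with (\ref{T0}), (\ref{quarters}) and (\ref{loan}), gives $\wt\vp(t)\le\vp(t)$.
\item For $|t-t_0|\le\omega/2$, the first quarter of $\widehat K^-$ is built by time $t+\eta+C_1r$ and the last quarter is not begun. Hence
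$\wt\vp(t)\le\vp(t+\eta+C_1r)-ck/2\le\sigma t$.
\item For $t>t_0+\omega/2$, all of $K^-$ is built as well. By (\ref{short}), (\ref{loan}) and (\ref{cheap}),
\[
\wt\vp(t)\le\vp(t+\eta)-\lambda r/4+6\hat\theta k\le\sigma t-\lambda r/8 .
\]
\end{itemize}
Similarly $m_1(\wt\Gamma)\le m_1(\Gamma)-\lambda r/8$. The burned area grows by at most $24r\rho+2k\hat\rho$, which is less than $\kappa\lambda r/8$ if the boxes are small. This contradicts Lemma~\ref{l:gain}. Hence $r=0$.

\step4 Finally suppose $t_0\notin\mathcal S$. By right continuity, $\vp(t_0+\omega)\le\sigma(t_0-\omega)$ for some $\omega>0$ with $t_0+\omega<\tau$. The argument of step 3 applies without the second site, since this inequality takes care of the middle range of times.

\step5 It remains to examine the back of the wall, in a small flat box with $r=0$. If $T^+=\tau$, then by (\ref{V}) and Lemma~\ref{l:typ}(ii) the set $K\cap Q\setminus K^-$ is empty when $\tau=\infty$, and lies in $\{T\ge\tau-C\rho\}$ otherwise.

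Let $T^+<\tau$, so that $K\cap Q=K^-\cup K^+$. Put $\ell=m_1(K^+)$. If $y\in K^+$ lies at height $k$ above the graph of $g$, the disc $B(y,k/2)$ misses this graph, and (\ref{dens}) gives $k\le2\ell/\ve_0$. Suppose $K^+\ne\emptyset$. Then $0<\ell\le\epsilon\rho$. We apply Lemma~\ref{l:shift}(i) to the upper side, with
\[
f=g,\qquad\Sigma=K^-,\qquad Y=Z\cap\{x_2\ge g(x_1)\},\qquad h=3\ell/\ve_0 .
\]
A path avoiding $\wt\Gamma$ can enter $Y$ only through $\partial^+Z$, later than $t^-$. So $\wt T\ge T$ on $\Sigma$, and (\ref{timing}) holds. For $\alpha$ small, Lemma~\ref{l:repl} with the sign $+$ and $\delta=\ell/2$ gives $3\rho\ell/\ve_0>\kappa\ell/2$. This fails for small $\rho$. Hence $K^+=\emptyset$.

\step6 Let $c_0>0$. Part (ii) of Theorem~\ref{t:1} is Corollary~\ref{c:dens}. Since $\mu$ is finite, it implies that $K$ is bounded. The rest of (i) follows from Corollary~\ref{c:dens} and Lemmas~\ref{l:bdry} and \ref{l:el}(iii). By steps 1--5 and Lemma~\ref{l:jump}, the relatively open subset of $K$ where the conclusion of (iii) holds has full length. Its complement is the set $S$.

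Let $c_0=0$. The first assertions of Theorem~\ref{t:2} are Lemma~\ref{l:area} and Corollary~\ref{c:dens}. For the last one, apply steps 1--5 with a horizon $\tau'\in\,]\tau,\tau^*[$. Then $\mu$-a.e.\ point with $T<\tau$ lies in a small box where $K_\tau\cap Q=K^-$ is a Lipschitz graph. \qed

\section{Proof of Theorem~\ref{t:3}}\label{s:7}

For large $\sigma$ time is cheap: moving the whole barrier outward by $k$ allows an additional length $\sigma k$ to be built. We can thus remove all irregularities at once. Let $\Gamma_n$ be optimal for speeds $\sigma_n\to\infty$, with burned regions $R_n$. It suffices to prove the conclusion along a subsequence.

\step1 Consider the problem of minimizing $\mathcal E(D)=m_2(D)+c_0\operatorname{Per}(D)$ among sets $D\supset R_0$. Extending the normal of $\partial R_0$ to a $C^1$ field of norm at most $1$, the divergence theorem gives $\operatorname{Per}(E\cup R_0)\le\operatorname{Per}(E)+{\rm const}\cdot m_2(R_0\setminus E)$ for every set $E$. Hence a minimizer satisfies $\operatorname{Per}(D)\le\operatorname{Per}(E)+{\rm const}\cdot m_2(D\triangle E)$ for all $E$. Planar sets with this property satisfy uniform density estimates and have $C^1$ boundary \cite[Part~III]{M}. So every minimizer is bounded, and its boundary is a finite union of disjoint $C^1$ Jordan curves. The boundary of any bounded smooth open set containing $\ov D$ is admissible for large $\sigma$. Therefore $\limsup\J(\Gamma_n)\le\min\mathcal E$.

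The characteristic function of $R_n$ is constant on segments avoiding $\Gamma_n$. By slicing, the perimeter of $R_n$ in any open set $O$ is at most $m_1(\Gamma_n\cap O)$. By compactness and lower semicontinuity, along a subsequence $R_n$ converges in measure to a minimizer $D$. Moreover, the length measures on $\Gamma_n$ converge weakly, together with their total masses, to the length measure on $\partial D$.

\step2 Fix a small absolute constant $\epsilon>0$. Choose an outward $C^1$ unit field $N$ on $\partial D$, within $\epsilon$ of the normal, which near $\partial D\cap\partial R_0$ equals the gradient of the signed distance from $\partial R_0$. Choose $h_0>0$ small compared with $c_0$, with $h_0|N'|\le\epsilon$, such that
\[
\Psi(s,h)=s+hN(s),\qquad s\in\partial D,\ |h|\le h_0,
\]
is a diffeomorphism onto its image. The singular values of its differential lie in $[1-2\epsilon,1+2\epsilon]$. Decreasing $h_0$, we may assume that
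\begin{equation}\label{normal}
\hbox{the signed distance of $\Psi(s,h)$ from $\partial R_0$ is $d(s,R_0)+h$, \ if } d(s,R_0)\le h_0 .
\end{equation}
Fix $\rho$ much smaller than $h_0$ and than the lengths of the components of $\partial D$. Take $n$ large and drop it from the notation.

By step 1 there are levels $h^-\in\,]-h_0,-h_0/2[$ and $h^+\in\,]h_0/2,h_0[$ whose curves avoid $\Gamma$, the first lying in $R$ and the second outside $R$. Let $\mathcal T$ be the tube between them, and $\ell=m_1(\Gamma\setminus\mathcal T)$. Note that $\ell\to0$ as $n\to\infty$. Every fiber $\{s={\rm const}\}$ of $\mathcal T$ meets $\Gamma$. Let $\nu(I)$ be the length of $\Gamma\cap\mathcal T$ over $I\subset\partial D$. Then
\[
e(I)\doteq(1+3\epsilon)\,\nu(I)-|I|
\]
is a nonnegative measure. By weak convergence, $e(I)\le5\epsilon|I|$ for all arcs with $|I|\ge\rho$.

\step3 Let $U$ be the union of the open arcs with $e(I)>|I|/2$, and let $I_i$ be its components. As in Lemma~\ref{l:good}, $e(I_i)\ge|I_i|/4$. Hence $|I_i|<\rho$, and the components meeting any arc of length $2\rho$ have total length at most $C\epsilon\rho$. For $s\notin U$ define
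\[
g(s)\doteq h^-+m_1\bigl(\{h\in\,]h^-,h^+[\,;\ \Psi(s,h)\in R\}\bigr).
\]
For $s,s'\notin U$, a level arc between the two fibers which avoids $\Gamma$ has both ends in $R$ or neither. Thus $|g(s)-g(s')|\le(1+3\epsilon)\nu([s,s'])\le\frac32|[s,s']|$. Extend $g$ affinely in arc length to each $I_i$. Since $R_n\to D$, we have $|g|\le2\rho$ for $n$ large.

At a.e.\ $s\notin U$ the density of $e$ is at most $1/2$, so the fiber meets $\Gamma$ exactly once. It does so at height $g(s)$, and it lies in $R$ below this point. Hence $\int_{I\setminus U}(\sqrt{1+g'^2}-1)\le e(I)$, and
\begin{equation}\label{tilt}
\int_{I\setminus U}|g'|\le C\sqrt\epsilon\,|I|\qquad\hbox{for arcs with }|I|\ge\rho .
\end{equation}

\step4 Let $w_i=\sup_{I_i}g+|I_i|-g$ on $I_i$. Let $w_i$ decrease linearly to zero on the two adjacent arcs of length $\rho$, and vanish elsewhere. Put $f=g+\sum_iw_i$. Let $W$ be the sum over $i$ of $3|I_i|/\rho$ times the characteristic function of the $\rho$-neighborhood of $I_i$. Then
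\[
\begin{gathered}
|f'|\le W\ \hbox{ on }U,\qquad|f'-g'|\le W\ \hbox{ outside }U,\qquad W\le C\epsilon,\qquad\int W\le C|U|,\\
0\le f-g\le C\epsilon\rho,\qquad\int(f-g)\le C\rho|U| .
\end{gathered}
\]
By (\ref{normal}), $g(s)\ge-d(s,R_0)$ outside $U$, and therefore $f(s)\ge-d(s,R_0)$ everywhere. So the curves $\Sigma=\{\Psi(s,f(s))\}$ bound a region $D'\supset R_0$.

The length element of a graph, as a function of the height $h$ and the slope $k$, has partial derivatives bounded by $|N'|$ and $2(\epsilon+|k|)$. By (\ref{tilt}), outside $U$ the length elements of $f$ and $g$ differ in $L^1$ by at most $C\sqrt\epsilon\,|U|$. Over $U$ the length of $\Sigma$ is at most $(1+C\epsilon)|U|$, while $(1+3\epsilon)\nu(U)\ge\frac54|U|$. Hence
\begin{equation}\label{last}
m_1(\Sigma)\le m_1(\Gamma)-\ell-|U|/8,\qquad\qquad m_2(D'\setminus R)\le Ch_0|U|+\ell^2 .
\end{equation}
The term $\ell^2$ accounts for the part of $D$ below the level $h^-$. Its boundary lies in $R$, so both the horizontal and the vertical chord through an unburned point of it meet $\Gamma\setminus\mathcal T$.

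\step5 Let $t\le h_0/8$. For a.e.\ $s\notin U$, if $\Psi(s,f(s))$ is within distance $t$ of $R_0$, then by (\ref{normal}) the fiber starts in $R_0$ and $T(\Psi(s,g(s)))\le t$. Consequently
\[
m_1\bigl(\Sigma\cap\{d(\cdot,R_0)\le t\}\bigr)\le\vp(t)+2|U|\le\sigma t+2|U| .
\]
Let $\wt\Gamma$ be the graph of $f+k$, with $k=4|U|/\sigma$. This displacement changes lengths and areas by at most $C'k$, where $C'$ does not depend on $n$. Since $\wt T\ge d(\cdot,R_0)$, we get $\wt\vp(t)=0$ for $t<k$, and
\[
\wt\vp(t)\le\sigma(t-k)+2|U|+C'k\le\sigma t\qquad\hbox{for }k\le t\le h_0/8,
\]
provided that $\sigma$ is large. For $t>h_0/8$ we have $\sigma t>m_1(\wt\Gamma)$. So $\wt\Gamma$ is admissible, and (\ref{last}) gives
\[
0\le\J(\wt\Gamma)-\J(\Gamma)\le-\Bigl(\frac{c_0}8-Ch_0-\frac{4(1+c_0)C'}\sigma\Bigr)|U|-(c_0-\ell)\,\ell .
\]
For $n$ large this forces $U=\emptyset$ and $\ell=0$. Then $\wt\Gamma$ is the graph of $g$. Up to null sets, it is contained in $\Gamma$ and its burned region is contained in $R$. By optimality, $m_1(\Gamma\setminus\wt\Gamma)=0$ and $m_2(R\setminus D')=0$. The graph of $g$ is a finite union of disjoint Lipschitz Jordan curves, and by Lemma~\ref{l:el}(i) the fire stays on their inner side. \qed

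\end{document}
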